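\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\given}[1]{\noindent{\bf Proof.} See section \ref{#1}.\hfill$\Box$\medskip}

\title[NC Hodge structures of asymmetric orbifolds]{Non-commutative Hodge structures of asymmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

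\begin{document}

\begin{abstract}
We study the quotient of the derived category of a complex abelian variety by a finite group of autoequivalences, which need not come from automorphisms of any variety. We prove Blanc's lattice conjecture and the Katzarkov--Kontsevich--Pantev conjecture for two classes of such quotients of products of elliptic curves. For an arbitrary abelian variety and an arbitrary group, we show that the motive of each twisted sector, multiplied by its dual, is an abelian motive. Twisted sectors with isolated fixed points give invertible motives. For odd prime order we compute their Hodge types and match them with Fermat singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Katzarkov, Kontsevich and Pantev conjectured that the periodic cyclic homology of a smooth and proper dg category carries a pure non-commutative Hodge structure \cite{KKP}. The de Rham part of this structure is a connection on the formal disk. Shklyarov \cite{Sh} described it explicitly and identified it, for matrix factorizations, with the connection on twisted de Rham cohomology. As he points out, the main difficulty lies in the other part, the rational structure.

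For a $\Z$-graded category $\T$ the candidate is Blanc's topological $K$-theory. The {\it lattice conjecture} \cite{Bl} says that the Chern character
\begin{equation}\label{ch}
K^{\rm top}_*(\T)\otimes\C\longrightarrow\HP_*(\T)
\end{equation}
is an isomorphism when $\T$ is smooth and proper. This is known for varieties and their semiorthogonal components \cite{Bl}, for many quotient stacks \cite{HLP}, and for several classes of algebras \cite{Ko}. It is not known in general for the equivariant category $D(X)^G$ of a finite group acting on the derived category of a smooth projective variety. The available results relate this category to a variety. This is done in \cite{BO} for certain symplectic actions on surfaces, and in \cite{Pe} for actions that can be realized on a gerbe.

We consider arbitrary actions on $D(A)$, where $A$ is an abelian variety of dimension $n$. Following \cite{NSV}, we call $D(A)^G$ an {\it asymmetric orbifold}. The group $\G_A=A\times\widehat A$ acts on $D(A)$, and conjugation by an autoequivalence $g$ defines an automorphism $\bar g$ of $\G_A$. By the eigenvalues of $\bar g$ we mean those on $\mathrm{Lie}\,\G_A$.

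\begin{theorem}\label{main1}
Let a finite group $G$ act on $D(A)$. Assume one of the following:

a) $A$ is isogenous to a product of elliptic curves without complex multiplication, and for every $g\in G$ each eigenvalue of $\bar g$ has order $1,2,3,4$ or $6$;

b) $A=E^n$, where $E=\C/\Z[e^{2\pi i/d}]$ with $d=4$ or $6$, and $\bar g^{\,d/2}=\pm1$ for every $g\in G$.

Then the rational non-commutative motive of $\T=D(A)^G$ is a direct summand of the motive of a smooth projective variety. In particular, (\ref{ch}) is an isomorphism, and it makes $\HP_*(\T)$ a pure polarizable Hodge structure.
\end{theorem}

The proof rests on a result that holds without restrictions. The motive of $D(A)^G$ is a summand of a sum of {\it twisted sectors} $M_g$, $g\in G$, which are motives with coefficients in $\Qb$ (section \ref{sectors}). The space $\mathrm{Lie}\,\G_A$ has a canonical Hermitian form $h$ of signature $(n,n)$, preserved by $\bar g$. For $x\in\R\setminus\Z$ with fractional part $\{x\}$, put $\saw{x}=\{x\}-\frac12$.

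\begin{theorem}\label{main2}
Let $A$ be any abelian variety, let a finite group $G$ act on $D(A)$, and let $g\in G$.

a) $M_g\otimes M_g^\vee$ is a summand of the motive of a disjoint union of abelian varieties.

b) If $1$ is not an eigenvalue of $\bar g$, then $M_g\cong L_g^{\oplus m}$, where $L_g$ is an invertible motive and $m^2=\deg(1-\bar g)$.

c) Suppose in addition that $\bar g$ has odd prime order $p$. Choose an $h$-orthogonal eigenbasis $v_1,\ldots,v_{2n}$ with $\bar gv_j=e^{2\pi i\theta_j}v_j$ and $h(v_j,v_j)=\varepsilon_j=\pm1$. For $a$ prime to $p$, the Hochschild homology of $L_{g^a}$ sits in cohomological degree
\begin{equation}\label{kappa}
\kappa(a)=\pm\sum_{j=1}^{2n}\varepsilon_j\saw{a\theta_j},
\end{equation}
where the sign does not depend on $a$.
\end{theorem}

The right-hand side of (\ref{kappa}) is a spectral number of the Fermat singularity, with the shift found in \cite{Sh}. It is non-zero in general, even when $A$ is a power of an elliptic curve without complex multiplication (section \ref{applications}).

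To deduce Theorem \ref{main1}, we multiply $(A,g)$ by a second pair $(A',g')$, chosen so that the product action comes from an automorphism of a twisted abelian variety. The action of $g'$ is a shift of grading in a category of matrix factorizations, so its twisted sector is geometric. We then cancel it.

These results fall short of the general lattice conjecture. We do not prove it even for all asymmetric orbifolds: for $p\geq5$ we do not know it for the motives $L_g$ in general.

The multiplicity in part b) of Theorem \ref{main2} is familiar in conformal field theory \cite{NSV}. The action of autoequivalences on $D(A)$ is an analog of the Weil representation \cite{Po2}. In this analogy, parts a) and b) correspond to Howe's formula for the absolute value of its character \cite{Ho}, and part c) to the computation of the phase by the Maslov index \cite{Tho}. Our treatment of geometric actions follows \cite{TV2}.

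\medskip
{\bf Organization of the paper.} Section \ref{formalism} introduces twisted sectors of motives. Section \ref{abelian} treats abelian varieties and Theorem \ref{main2}. In section \ref{factorizations} we use matrix factorizations to obtain Theorem \ref{main1}. Section \ref{applications} contains the comparison with Fermat singularities and an example. The longer proofs are in the appendices.

\medskip
{\bf Conventions.} The ground field is $\C$. Dg categories are $\Z$-graded, pretriangulated and idempotent complete, and group actions on them are homotopy coherent. Varieties may be disconnected. We write $D(Y,\alpha)$ for the category of perfect complexes on $Y$ twisted by a Brauer class $\alpha$.

\section{Formalism of twisted sectors}\label{formalism}

\subsection{Motives}
Let $F$ be $\Q$ or $\Qb\subset\C$. Take smooth and proper dg categories as objects and $K_0(\T^{\op}\otimes\T')\otimes F$ as morphisms. The idempotent completion is the category of {\it motives}, and we denote the motive of $\T$ by $U(\T)$. This is a rigid symmetric monoidal category, with $U(\T)^\vee=U(\T^{\op})$. Hochschild homology is a symmetric monoidal functor from it to graded vector spaces. The motives of smooth projective varieties generate the category of Chow motives modulo Tate twists \cite{Ta}.

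A motive is {\it geometric} if it is a summand of $U(D(X))$ with $X$ smooth and projective. It is {\it abelian} if $X$ can be taken to be a disjoint union of abelian varieties. Both classes are closed under sums, summands, tensor products and duals. Unless stated otherwise, $F=\Qb$.

\begin{lemma}\label{pure}
If $U(\T)$ is geometric, then it is geometric with rational coefficients. In this case (\ref{ch}) is an isomorphism, and $K_i^{\rm top}(\T)\otimes\Q$, with the Hodge filtration of $\HP_i(\T)$, is a pure polarizable Hodge structure of weight $-i$.
\end{lemma}
\given{proofpure}

By \cite[Sections 3.4, 3.5]{Sh}, the connection of a $\Z$-graded category is given by the grading and is equivalent to the Hodge filtration. The conclusion of the lemma is therefore the conjecture of \cite{KKP} for $\T$.

\subsection{Twisted sectors}\label{sectors}
Let a finite group $G$ act on a smooth and proper category $\T$. The equivariant category $\T^G$ is smooth and proper, and it is a module over the category of representations of $G$. So the algebra $R(G)\otimes\Qb$ of class functions acts on $U(\T^G)$.

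For $g\in G$ let $C=\langle g\rangle$, and let $e_g\in R(C)\otimes\Qb$ be the characteristic function of $g$. The {\it twisted sector} of $g$ is
\[
M_g(\T)=e_g\,U(\T^C).
\]
The usual decomposition of the Hochschild homology of a crossed product gives
\[
\HH_*(M_g(\T))=\HH_*(\T,g),
\]
the Hochschild homology of $\T$ with coefficients in $g$. Some conventions put $g^{-1}$ on the right; this only changes the sign in (\ref{kappa}).

\begin{lemma}\label{formal}
a) $U(\T^G)$ is a summand of $\bigoplus_{g\in G}M_g(\T)$.

b) If a finite group $G'$ acts on $\T'$ and $g'\in G'$, then $M_g(\T)\otimes M_{g'}(\T')$ is a summand of $M_{(g,g')}(\T\otimes\T')$, and the two motives have the same Hochschild homology.

c) $M_g(\T)^\vee\cong M_g(\T^{\op})$.
\end{lemma}
\given{proofformal}

\subsection{Geometric actions}
An autoequivalence of $D(Y,\alpha)$ is {\it geometric} if it sends skyscraper sheaves to skyscraper sheaves. Such functors are the ones induced by automorphisms of the gerbe of $\alpha$ (cf.\ \cite[Corollary 5.23]{Hu}).

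\begin{proposition}\label{geom}
Let $Y$ be an abelian variety, and let a finite group $\langle g\rangle$ act on $D(Y,\alpha)$ by geometric autoequivalences. Then $M_g(D(Y,\alpha))$ is abelian. If $g$ has finitely many fixed points on $Y$, then this motive is $\one^{\oplus|Y^g|}$.
\end{proposition}
\given{proofgeom}

\section{Twisted sectors of abelian varieties}\label{abelian}

\subsection{Lagrangian subvarieties}
The lattice $H_1(\G_A,\Z)=H_1(A,\Z)\oplus H_1(A,\Z)^*$ has a canonical unimodular symmetric form $q$. It is invariant under the complex structure, and $h$ is the Hermitian form with real part $q$. An abelian subvariety $N\subset\G_A$ is {\it Lagrangian} if $\dim N=n$ and $q$ vanishes on $H_1(N)$. We use three known facts.

(F1) An equivalence $D(A)\simeq D(B)$ induces an isomorphism $\G_A\cong\G_B$ preserving $q$. Every automorphism of $(\G_A,q)$ has the form $\bar g$. One has $\bar g=1$ exactly when $g$ is an element of $\G_A$ followed by a shift \cite{Or1,GLO}.

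(F2) There is an equivalence $D(A\times A)\simeq D(\G_A)$ that sends the kernel of each autoequivalence $x\in\G_A$ to the skyscraper at $x$ \cite{Or1}.

(F3) For every Lagrangian $N\subset\G_A$ there are an abelian variety $Y$, a Brauer class $\alpha$, and an equivalence $D(A)\simeq D(Y,\alpha)$ under which $N$ acts as $\mathrm{Pic}^0(Y)$ \cite{Po1}.

\begin{proposition}\label{lagr}
Suppose that $\bar g$ preserves a Lagrangian $N$. Under the equivalence (F3), $g$ is a geometric autoequivalence followed by a shift. If $g$ belongs to a finite group acting on $D(A)$, then the shift is zero and $M_g$ is abelian.
\end{proposition}
\given{prooflagr}

\subsection{A twisted sector times its dual}\label{square}
Put $\T=D(A)$. The category $\T\otimes\T^{\op}\simeq D(A\times A)$ is the category of endofunctors of $\T$, and $(g,g)$ acts on it by conjugation. We identify $\G_{A\times A}$ with $\G_A\times\G_A$ by letting $(y,y')$ act as $F\mapsto yFy'^{-1}$. The diagonal is the stabilizer of the identity functor, so it is Lagrangian by (F2). The form is therefore $q\oplus(-q)$.

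The automorphism $(\bar g,\bar g)$ preserves the diagonal. By Proposition \ref{lagr}, $M_{(g,g)}(\T\otimes\T^{\op})$ is abelian, and by Lemma \ref{formal} it contains $M_g\otimes M_g^\vee$ as a summand. This proves Theorem \ref{main2}~a). Parts b) and c) are proved in sections \ref{proofb} and \ref{proofc}.

\begin{corollary}\label{cancel}
Let $g$ and $g'$ belong to finite groups acting on $D(A)$ and $D(A')$. Assume that $(\bar g,\bar g')$ preserves a Lagrangian in $\G_A\times\G_{A'}$, and that $M_{g'}$ is non-zero and geometric. Then $M_g$ is geometric.
\end{corollary}
\given{proofcancel}

\section{Twisted sectors and matrix factorizations}\label{factorizations}

\subsection{Graded matrix factorizations}\label{mf}
Let $W$ be a polynomial with an isolated singularity. Assume that it is homogeneous for a grading by a finitely generated abelian group $\Lambda$ of rank one, in which the variables have positive degree. The group $\Lambda$ acts strictly on the category $\MF^\Lambda(W)$ of graded matrix factorizations by shifts of grading, and $\deg W$ acts as $[2]$. For a finite subgroup $\Lambda_0\subset\Lambda$, the equivariant category is $\MF^{\Lambda/\Lambda_0}(W)$.

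Let $\mathcal X$ be the smooth projective stack defined by $W=0$. By Orlov's theorem \cite{Or2,BFK}, one of the categories $\MF^\Lambda(W)$ and $D(\mathcal X)$ is a semiorthogonal component of the other, and the complement is generated by an exceptional collection. By \cite{BLS}, $D(\mathcal X)$ is a semiorthogonal component of a smooth projective variety. Hence
\begin{equation}\label{mfgeom}
U(\MF^\Lambda(W))\ \text{is geometric.}
\end{equation}

For $d=3,4,6$, every elliptic curve $E$ is a hypersurface $w=0$ of degree $d$ in $\mathbb P(1,1,1)$, $\mathbb P(1,1,2)$, $\mathbb P(1,2,3)$, respectively. In these cases $D(E)\simeq\MF^\Z(w)$. The shift of grading by $1$ is then an autoequivalence $\tau$ of $D(E)$ with $\tau^d=[2]$.

\begin{lemma}\label{tau}
a) The eigenvalues of $\bar\tau$ are $\zeta$ and $\zeta^{-1}$, where $\zeta=e^{2\pi i/d}$.

b) Let $w=x^4+y^4+z^2$ or $x^6+y^3+z^2$, and let $\sigma$ be induced by $x\mapsto\zeta x$. Let $\xi,\xi'$ be $d$-th roots of unity with $(\xi/\xi')^{d/2}=1$. Then there is a functor $F=\sigma^a\tau^b$ such that $\bar F$ acts by $\xi$ on an $h$-positive line and by $\xi'$ on its orthogonal complement, and $\HH_*(D(E),F)\neq0$.
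\end{lemma}
\given{prooftau}

\subsection{Construction of the second factor}

\begin{proposition}\label{partner}
Under the hypotheses of Theorem \ref{main1}, for each $g\in G$ there is a pair $(A',g')$ satisfying the assumptions of Corollary \ref{cancel}.
\end{proposition}
\given{proofpartner}

Thus all the motives $M_g$ are geometric. Theorem \ref{main1} now follows from Lemma \ref{formal}~a) and Lemma \ref{pure}.

\section{Applications of Theorem \ref{main2}}\label{applications}

We first restate (\ref{kappa}) in terms of connections. By \cite[Section 3.4]{Sh}, the de Rham data of $L_g$ are $\C[[u]]$ with the connection $\frac d{du}+\frac{\kappa(1)}{2u}$.

On the other side, take $w=y_1^p+\ldots+y_{2n}^p$. Its twisted de Rham complex, with differential $-dw+ud$, carries the connection $\nabla^w$ of \cite{Sh}. On top forms this connection is $\frac d{du}+\frac w{u^2}-\frac nu$. Let $\omega=\prod_j y_j^{c_j-1}dy_j$ with $0<c_j<p$. Applying the differential to the contraction of $\omega$ with $\frac1p\sum y_j\partial_j$ gives $w\omega=u\sum_j\frac{c_j}p\,\omega$ in cohomology. Therefore
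\[
\nabla^w\omega=\frac1u\sum_j\saw{c_j/p}\,\omega.
\]
Choosing $c_j/p\equiv\pm\varepsilon_j\theta_j$, with the sign of (\ref{kappa}), we obtain:

\begin{corollary}
In the setting of Theorem \ref{main2}~c), the bundle with connection of $L_g^{\otimes2}$ is isomorphic to the summand $\C[[u]]\omega$ of the twisted de Rham cohomology of the Fermat polynomial $w$.
\end{corollary}

Here is an example with $\kappa\neq0$. Let $p=2r+1$ be a prime, let $X$ be the curve $y^2=x^p-1$ of genus $r$, and let $E$ be any elliptic curve. The automorphism of order $p$ of $X$ defines $\gamma\in\mathrm{Sp}(H_1(X,\Z))$. Identify $H_1(\G_{E^r},\Z)$ with $H_1(E,\Z)\otimes H_1(X,\Z)$. By (F1), there is an autoequivalence $F$ of $D(E^r)$ with $\bar F=1\otimes\gamma$.

We have $F^p=x[s]$ for some $x\in\G_{E^r}$ and $s\in\Z$. The point $x$ is fixed by $\bar F$, so it is torsion. Hence $g=F^{\boxtimes p}[-s]$ has finite order $N$ on $D(E^{pr})$. The obstruction to a coherent action lies in $H^3(\Z/N,\C^\times)$, and it vanishes on $\Z/N^2$.

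By the Riemann bilinear relations for $X$, the form $h$ has one sign on the eigenlines with $\theta=1/p,\ldots,r/p$ and the opposite sign on the remaining ones. So
\[
\kappa(a)=\pm\,2p\sum_{j=1}^r\saw{aj/p},\qquad |\kappa(1)|=r^2.
\]
By Propositions \ref{geom} and \ref{lagr}, $\bar g$ preserves no Lagrangian. For $p=3$ and $E$ without complex multiplication, Theorem \ref{main1} applies. For $p\geq5$ we obtain explicit invertible motives of non-zero Hodge degree, and we do not know whether they are geometric.

\appendix

\section{Proofs for Section \ref{formalism}}

\subsection{Proof of Lemma \ref{pure}}\label{proofpure}
Write $\mathrm{id}=\beta\alpha$ with $\alpha:U(\T)\to U(D(X))$. Both morphisms are defined over a number field. In a $\Q$-basis $f_1,\ldots,f_k$ of this field, write $\alpha=\sum f_i\alpha_i$ and $\beta=\sum f_j\beta_j$. For a $\Q$-linear functional $t$ with $t(1)=1$, we get $\mathrm{id}=\sum t(f_if_j)\beta_j\alpha_i$. So $U(\T)$ is a summand of $U(D(X))^{\oplus k}$ over $\Q$.

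The functors $K^{\rm top}\otimes\Q$ and $\HP$, the latter with its filtration, are defined on rational motives, and (\ref{ch}) is natural. For $D(X)$ it is the usual comparison isomorphism for $\bigoplus_jH^{2j-i}(X,\Q(j))$, by \cite{Bl}. This is a pure polarizable Hodge structure of weight $-i$. All these properties pass to summands.\hfill$\Box$

\subsection{Proof of Lemma \ref{formal}}\label{proofformal}
a) The characteristic function $e_{[g]}$ of the conjugacy class of $g$ is a non-zero multiple of $\mathrm{Ind}_C^G\,e_g$. By the projection formula, the composition
\[
U(\T^G)\xrightarrow{\ \mathrm{Res}\ }U(\T^C)\xrightarrow{\ e_g\ }U(\T^C)\xrightarrow{\ \mathrm{Ind}\ }U(\T^G)
\]
is multiplication by $\mathrm{Ind}_C^G\,e_g$. Hence $e_{[g]}U(\T^G)$ is a summand of $M_g(\T)$. Now sum over the conjugacy classes.

b) Let $C'=\langle g'\rangle$. Since $\T^C\otimes\T'^{C'}=(\T\otimes\T')^{C\times C'}$, we have
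\[
M_g(\T)\otimes M_{g'}(\T')=e_{[(g,g')]}\,U\big((\T\otimes\T')^{C\times C'}\big).
\]
Apply the argument of a) to $C\times C'$. The assertion about homology is the K\"unneth formula for Hochschild homology with coefficients.

c) We have $(\T^C)^{\op}=(\T^{\op})^C$. The duality pairing is obtained from the $C$-equivariant evaluation functor $\T^{\op}\otimes\T\to D(\mathrm{pt})$ by taking invariants. Tensoring either argument with a representation of $C$ therefore has the same effect on it. So the transpose of $e_g$ is $e_g$.\hfill$\Box$

\subsection{Proof of Proposition \ref{geom}}\label{proofgeom}
The category $D(Y,\alpha)$ has no negative Hochschild cohomology, so its autoequivalences form a $2$-group. The geometric ones form the $2$-group of automorphisms of the gerbe. Thus $C=\langle g\rangle$ acts on $Y$ and on the gerbe, and $D(Y,\alpha)^C$ is a module over $D(Y)^C$.

Let $i:Z=Y^g\to Y$ be the inclusion, with normal bundle $\mathcal N$. By the concentration theorem \cite{Th}, the class $\lambda_{-1}(\mathcal N^\vee)$ has an inverse $\beta$ in $e_gK_0^C(Z)_{\Qb}$, and $i_*\beta=1$ in $e_gK_0^C(Y)_{\Qb}$. By the projection and self-intersection formulas, $i^*$ and $i_*(\beta\cdot-)$ are mutually inverse on twisted sectors. Hence
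\[
M_g(D(Y,\alpha))\cong M_g(D(Z,\alpha)).
\]

The action on $D(Z,\alpha)$ is $\mathcal O_Z$-linear. Take a twisted vector bundle of positive rank on $Z$ and induce it to an equivariant one. This is a local projective generator. So $D(Z,\alpha)^C$ is the category of perfect modules over its sheaf $\mathcal B$ of equivariant endomorphisms. The algebra $\mathcal B$ is locally free, and its fibers are Morita equivalent to twisted group algebras of $C$. These are semisimple, so $\mathcal B$ is an Azumaya algebra on a finite \'etale cover $Z'$ of $Z$.

An Azumaya algebra does not change the rational motive \cite{TV1}. So our motive is a summand of $U(D(Z'))$. The components of $Z$ are translates of abelian subvarieties, and therefore the components of $Z'$ are abelian varieties.

Finally, $H^2(C,\C^\times)=0$. So an isolated fixed point contributes the category of representations of $C$, whose $g$-sector is $\one$.\hfill$\Box$

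\section{Proofs for Section \ref{abelian}}

\subsection{Proof of Proposition \ref{lagr}}\label{prooflagr}
On $D(Y,\alpha)$ the functor $g$ normalizes $\mathrm{Pic}^0(Y)$. So $K=g(\mathcal O_y)$ satisfies $K\otimes P\cong K$ for all $P\in\mathrm{Pic}^0(Y)$.

Such a complex has finite support. Indeed, after pulling back by an isogeny we may assume that $\alpha=0$. Then the Fourier--Mukai transform of $K$ is invariant under translations, and the claim follows from \cite{Mu2}.

Moreover, $K$ has only scalar endomorphisms and no negative self-extensions. Hence it is a shifted skyscraper \cite[Lemma 4.5]{Hu}. The shift is independent of $y$ because $Y$ is connected, and it is zero if $g$ has finite order. The last assertion follows from Proposition \ref{geom}.\hfill$\Box$

\subsection{Proof of Theorem \ref{main2} b)}\label{proofb}
Under (F2), conjugation by $g$ sends the skyscraper at $x$ to the skyscraper at $\bar gx$. By Proposition \ref{geom}, $M_{(g,g)}(\T\otimes\T^{\op})\cong\one^{\oplus s}$ with $s=\deg(1-\bar g)>0$. By Lemma \ref{formal}, $M_g\otimes M_g^\vee$ is a summand of it with the same Hochschild homology. So $M_g\otimes M_g^\vee\cong\one^{\oplus s}$.

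It follows that $\HH_*(M_g)$ sits in one degree and has dimension $m=\sqrt s$. It also follows that
\[
\mathrm{End}(M_g)\otimes_{\Qb}\C=\mathrm{Hom}(\one,M_g\otimes M_g^\vee)\otimes_{\Qb}\C\longrightarrow\mathrm{End}\,\HH_*(M_g)
\]
is bijective. Hence $\mathrm{End}(M_g)$ is the algebra of $m\times m$ matrices over $\Qb$, and $M_g\cong L_g^{\oplus m}$. The motive $L_g\otimes L_g^\vee$ is a summand of $\one^{\oplus s}$ with one-dimensional homology, so it is $\one$.\hfill$\Box$

\subsection{Proof of Theorem \ref{main2} c)}\label{proofc}
Let $a$ be prime to $p$. The Serre functor of $\T$ is $[n]$. By part b), $\mathrm{Ext}^*(\mathrm{id},g^a)$ is therefore non-zero exactly in degree $n+\kappa(a)$.

Write $Y=\G_A$, and let $K_a\in D(Y)$ correspond to $g^a$ under (F2). In the notation of section \ref{square}, the projection $\G_A\times\G_A\cong\G_Y\to Y$ is $(y,y')\mapsto y-y'$. The object $K_a$ is fixed by the graph $\Gamma_a=\{(\bar g^ay,y)\}$, which maps onto $Y$ by an isogeny.

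So every translate of $K_a$ is a twist of $K_a$ by an element of $\mathrm{Pic}^0(Y)$. In particular, its cohomology sheaves are locally free. Since $\mathrm{Ext}^*(\mathcal O_0,K_a)$ sits in degree $n+\kappa(a)$ and $\dim Y=2n$, we get
\[
K_a\cong\mathcal W_a[n-\kappa(a)],
\]
where $\mathcal W_a$ is a semi-homogeneous vector bundle. By (F1), $g^p\in\G_A$, so $\kappa(a)$ depends only on $a$ modulo $p$.

View the slope $\delta_a=c_1(\mathcal W_a)/\mathrm{rk}\,\mathcal W_a$ as an alternating form on $H_1(Y,\R)$. Up to a universal sign, $H_1(\Gamma_a,\R)$ is its graph in $H_1(Y,\R)\oplus H_1(Y,\R)^*$. Thus, up to the same sign, $(\delta_a-\delta_b)(z,z')$ is the scalar product of the lift of $z$ to $\Gamma_a$ and the lift of $z'$ to $\Gamma_b$.

The lift of $z$ to $\Gamma_a$ is $(\bar g^ay,y)$ with $y=(\bar g^a-1)^{-1}z$. So the eigenlines $\C v_j$ are orthogonal for $\delta_a-\delta_b$. Put $\phi=2\pi\{a\theta_j\}$ and $\psi=2\pi\{b\theta_j\}$. On $\C v_j$ the scalar product above is $\mathrm{Re}\,(c\,h(z,z'))$, where
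\[
c=\frac{e^{i(\phi-\psi)}-1}{(e^{i\phi}-1)(e^{-i\psi}-1)}=\frac{i\,\sin\frac{\phi-\psi}2}{2\sin\frac\phi2\,\sin\frac\psi2}.
\]
Let $a,b$ be distinct and non-zero modulo $p$. Then the Hermitian form of $\delta_b-\delta_a$ is non-degenerate, and its signature is
\[
S(a,b)=\epsilon\sum_j\varepsilon_j\,\mathrm{sgn}\big(\{b\theta_j\}-\{a\theta_j\}\big),
\]
with $\epsilon=\pm1$ independent of $a$ and $b$.

The bundle $\mathcal W_a^\vee\otimes\mathcal W_b$ is semi-homogeneous of slope $\delta_b-\delta_a$. By \cite{Mu1} and Mumford's index theorem, its cohomology sits in degree $n-S(a,b)/2$. On the other hand, $\mathrm{Ext}^*(K_a,K_b)=\mathrm{Ext}^*(\mathrm{id},g^{b-a})$ sits in degree $n+\kappa(b-a)$. Therefore
\[
\kappa(b-a)-\kappa(b)+\kappa(a)=-\tfrac12S(a,b).
\]
We also have
\[
\saw{y-x}-\saw{y}+\saw{x}=-\tfrac12\,\mathrm{sgn}(\{y\}-\{x\}).
\]
So the function $\rho(a)=\kappa(a)-\epsilon\sum_j\varepsilon_j\saw{a\theta_j}$ satisfies $\rho(b-a)=\rho(b)-\rho(a)$.

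Taking $b=a+1$ gives $\rho(a)=a\rho(1)$ for $1\leq a\leq p-1$. Taking $(a,b)=(2,1)$ gives $\rho(p-1)=-\rho(1)$. Hence $\rho=0$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cancel}}\label{proofcancel}
By Proposition \ref{lagr} and Lemma \ref{formal}~b), $M_g\otimes M_{g'}$ is abelian. By Theorem \ref{main2}~a), $M_{g'}\otimes M_{g'}^\vee$ is abelian too. It is non-zero, since it receives a non-zero morphism from $\one$.

An abelian motive is the sum of an even and an odd finite-dimensional motive, and a non-zero motive of either kind has non-zero dimension \cite{Ki}. So $M_{g'}\otimes M_{g'}^\vee$ has an abelian summand $P$ of non-zero dimension. Then $\one$ is a summand of $P\otimes P^\vee$, and $M_g$ is a summand of
\[
(M_g\otimes M_{g'})\otimes M_{g'}^\vee\otimes P^\vee.
\]
All three factors are geometric.\hfill$\Box$

\section{Proofs for Section \ref{factorizations}}

\subsection{Proof of Lemma \ref{tau}}\label{prooftau}
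We use the computation of Hochschild invariants, twisted by shifts of grading, from \cite{BFK}. Let $J$ be the grading operator of order $d$, and let $\eta$ be a diagonal symmetry of $w$. Then $\HH_*(\MF^\Z(w),\eta\tau^b)$ is a sum over $j\in\Z/d$. The $j$-th term is the part of weight $\pm b$ modulo $d$ in the Jacobian module of top forms of $w$ on the fixed space of $\eta J^j$. The sign is a matter of convention.

a) Take $\eta=1$ and $b=0$. The term $j=0$ is $\HH_1\oplus\HH_{-1}$, and the terms $j=\pm1$ are two lines spanning $\HH_0$. The functor $\tau$ acts trivially on the first and by $\zeta^{\pm1}$ on the two lines. The action of Hochschild cohomology identifies
\[
\mathrm{Lie}\,\G_E=\HH^1\cong\mathrm{Hom}(\HH_1,\HH_0),
\]
which proves a).

b) The two eigenlines of $\bar\tau$ are $h$-orthogonal, so they have opposite signs. The functor $\sigma$ acts trivially on $\HH_0$ and by $\zeta^{\pm1}$ on $\HH_1$, so $\bar\sigma$ is a scalar. After replacing $\sigma$ or $\tau$ by its inverse if necessary, $\sigma^a\tau^b$ has eigenvalue $\zeta^{a+b}$ on the positive line and $\zeta^{a-b}$ on the negative one. This gives all the required pairs $(\xi,\xi')$.

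It remains to check that the homology is non-zero. If $\xi=\xi'=1$, take $F=\mathrm{id}$.

Suppose that $\xi,\xi'\neq1$. The Euler characteristic of $\HH_*(D(E),F)$ is the supertrace of $F$ on $\HH_*(D(E))$. This equals
\[
\zeta^b+\zeta^{-b}-\zeta^a-\zeta^{-a}=-\zeta^{-a}(1-\xi)(1-\xi')\neq0.
\]

If exactly one of $\xi,\xi'$ equals $1$, we can take $a,b\in\{\pm1\}$. The term $j=0$ then comes from $y^4+z^2$ or $y^3+z^2$. The weights of the Jacobian module are $3,4,5$ for $d=4$, and $5,7$ for $d=6$. In both cases the residues $1$ and $-1$ occur.\hfill$\Box$

\subsection{Proof of Proposition \ref{partner}}\label{proofpartner}
Put $V=H_1(\G_A,\Q)$.

\medskip
\noindent{\it Step 1: linear algebra.} We find elliptic curves $E_k$ with autoequivalences $F_k$ such that $(\bar g,\bar F_1,\bar F_2,\ldots)$ preserves a Lagrangian.

{\it Case a).} Write $V=\bigoplus_EH_1(E,\Q)\otimes V_E$, where the curves $E$ are pairwise non-isogenous and have no complex multiplication. Then $q=\bigoplus\psi_E\otimes\omega_E$, where $\psi_E$ is the intersection form and $\omega_E$ is symplectic. Also $\bar g=\bigoplus1\otimes\gamma_E$ with $\gamma_E\in\mathrm{Sp}(V_E)$.

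The eigenspaces of $\gamma_E$ for $\pm1$ are symplectic, so they contain Lagrangian subspaces, and these are $\gamma_E$-stable. On the part where $\gamma_E$ has order $d\in\{3,4,6\}$, the form $\omega_E$ comes from a skew-Hermitian form over $\Q(e^{2\pi i/d})$. Diagonalizing it splits this part into an orthogonal sum of stable planes $(P,\omega,\gamma)$.

For an elliptic curve $E'$ without complex multiplication,
\[
H_1(\G_{E'},\Q)=H_1(E',\Q)\otimes(\Q^2,\omega_0),\qquad\bar\tau=1\otimes\gamma_0.
\]
By Lemma \ref{tau}~a), $\gamma_0\in\mathrm{SL}_2(\Z)$ has order $d$. Such an element is unique up to conjugation and inversion.

Now $(P,-\omega,\gamma)\cong(\Q^2,c\,\omega_0,\gamma_0^{\pm1})$ for a rational $c>0$ and a suitable sign. Here $c$ matters only modulo squares. An isogeny $E'\to E$ of degree $N$ identifies $\psi_{E'}$ with $\psi_E/N$. Choose $N$ so that $cN$ is a square. Then $(H_1(\G_{E'},\Q),\bar\tau^{\pm1})$ is anti-isometric to $H_1(E,\Q)\otimes P$, compatibly with Hodge structures and with the actions.

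Take one such pair $(E_k,F_k)=(E',\tau^{\pm1})$ for each plane. The graphs of the anti-isometries, together with the Lagrangians in the eigenspaces for $\pm1$, span the required Lagrangian.

{\it Case b).} Let $K=\Q(e^{2\pi i/d})$. The form $q$ is the trace of a $K$-Hermitian form on the $\mathcal O_K$-lattice $H_1(\G_A,\Z)$, and this Hermitian form is unimodular at all unramified primes. The eigenvalues of $\bar g$ lie in one coset of $\mu_{d/2}$ in $\mu_d$. So the differences of distinct eigenvalues are units away from the ramified prime.

Hence each eigenlattice is unimodular at every inert prime. Since $K$ has class number one, the absolute value of its discriminant is a norm. Hermitian forms over $K$ are classified by rank, discriminant and signature. So each eigenspace has an orthogonal basis of vectors of square $\pm1$.

In total there are $n$ basis vectors of each sign. Group them into $n$ planes of signature $(1,1)$. The same classification applies to $H_1(\G_E,\Q)$ with the action of $\sigma^a\tau^b$. By Lemma \ref{tau}~b), each plane is therefore anti-isometric to $(H_1(\G_E,\Q),\bar F_k)$ for some $F_k=\sigma^{a_k}\tau^{b_k}$ with $\HH_*(D(E),F_k)\neq0$. Again the graphs span a Lagrangian.

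\medskip
\noindent{\it Step 2: removing the shift.} Put $A'=\prod E_k$ and $F=\boxtimes_kF_k$. If there are no factors, take $g'=1$ and the proof is finished. Otherwise, let $d_k$ be the degree used for $E_k$, and let $b_k$ be the exponent of $\tau$ in $F_k$. Put $s=2\sum b_k/d_k$. For sufficiently divisible $N$,
\[
(g\boxtimes F)^N\cong[Ns].
\]
By Proposition \ref{lagr}, $g\boxtimes F$ is a geometric autoequivalence followed by a shift. This shift must be $s$, so $s\in\Z$.

If $s$ is odd, add one more factor with $F_k=\tau^{d/2}$. Here we take any elliptic curve and $d=4$ in case a), and the given $E$ and $d$ in case b). Then $\bar F_k=-1$, so a stable Lagrangian still exists. We may thus assume that $s$ is even.

By the Thom--Sebastiani theorem \cite{BFK}, $D(A')\simeq\MF^\Lambda(W)$. Here $W=\bigoplus w_k$, and $\Lambda$ is generated by elements $\ell_k$ with the relations $d_k\ell_k=d_l\ell_l$. Put $g'=F[-s]$. It is the composition of a diagonal symmetry $\eta$, trivial in case a), with the shift of grading by
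\[
\lambda=\sum b_k\ell_k-\tfrac s2\deg W.
\]
The element $\lambda$ has degree zero, so it is torsion. Hence $C=\langle(\eta,\lambda)\rangle$ is a finite group acting strictly on $D(A')$.

In case a), $M_{g'}\neq0$ by Theorem \ref{main2}~b). In case b) this follows from the K\"unneth formula and Step 1; the additional factor has supertrace $-4$ and so has non-zero homology.

\medskip
\noindent{\it Step 3: $M_{g'}$ is geometric.} In case a), $D(A')^C=\MF^{\Lambda/\langle\lambda\rangle}(W)$, and we conclude by (\ref{mfgeom}).

In case b), let $H$ be the group generated by the symmetries $\sigma$ of the factors, and let $\widehat H$ be its character group. Put
\[
\mathcal S=D(A')^H\simeq\MF^{\Lambda\times\widehat H}(W)\simeq D([A'/H]).
\]
The actions of $H$ and $C$ commute. By duality for finite abelian groups \cite{El},
\[
D(A')^C\simeq\mathcal S^{C\times\widehat H}.
\]
By Lemma \ref{formal}~a), it suffices to show that $U(\mathcal S^B)$ is geometric for each cyclic subgroup $B\subset C\times\widehat H$.

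Elements of $H$ act on $\mathcal S$ by functors isomorphic to the identity. So the action of $B$ agrees, on isomorphism classes of functors, with the strict action by shifts of grading through the homomorphism
\[
B\to\Lambda\times\widehat H,\qquad((\eta,\lambda)^j,\chi)\mapsto(j\lambda,\chi).
\]
The orbifold $[A'/H]$ is connected and effective, so $\HH^0(\mathcal S)=\C$ and $\HH^{<0}(\mathcal S)=0$. Two such actions therefore differ by a class in $H^2(B,\C^\times)$, and this group is zero.

Thus $\mathcal S^B$ is a direct sum of copies of $\MF^{\Lambda'}(W)$, where $\Lambda'$ is the cokernel of the homomorphism. There is one copy for each character of its kernel. By (\ref{mfgeom}), its motive is geometric.\hfill$\Box$

\end{document}
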